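# A Rank-Independent Algebra of Operators for Koornwinder Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define by generators and relations an algebra $U$, depending only on $q$ and $t$, which is the stable limit of the spherical double affine Hecke algebras of type $C^\vee C_n$. It plays for Koornwinder polynomials the role that the elliptic Hall algebra plays for Macdonald polynomials. We show that $U$ has a Poincaré–Birkhoff–Witt basis and an action of $PGL_2(\mathbb Z)$. As an application we prove Cherednik's conjecture that the DAHA–Jones polynomials of types $B$, $C$ and $D$ stabilize. For each iterated torus knot and each colour, all three series are specializations of one Laurent polynomial with integer coefficients.

*Mathematics Subject Classification:* 33D52; 33D80; 20C08; 57K14

## 1 Introduction

The raising operators of Kirillov–Noumi [12] and Lapointe–Vinet [15] for Macdonald polynomials belong to the spherical double affine Hecke algebra of $GL_n$. Schiffmann and Vasserot [25] showed that these algebras, for all $n$, are quotients of a single algebra, the elliptic Hall algebra of [2]. This is now the standard setting for operators on Macdonald polynomials. For instance, it implies that Cherednik's refined invariants of torus knots depend polynomially on $t^n$ [4, 10].

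For the Koornwinder polynomials [13] the corresponding theory is well understood when $n=1$. Sahi [23] built raising and lowering operators for Askey–Wilson polynomials from three operators, denoted there by $z+z^{-1}$, $D$ and $D'z$, and proposed extending his methods to higher rank. Koornwinder [14] identified the rank one spherical algebra with a quotient of Zhedanov's algebra, and Terwilliger [29] described its modular symmetry in terms of three generators.

For general $n$, Rains [20] lifted the polynomials to symmetric functions. A stable algebra is known in the rational degeneration [7]. Morton, Pokorny and Samuelson [17] computed the Kauffman skein algebra of the torus, of which a stable algebra should be a deformation. Cherednik [3] conjectured that his knot invariants of types $B$, $C$, $D$ are specializations of "hyperpolynomials" independent of the rank. As far as we know, the stable algebra has not been determined and this conjecture has remained open. A recent comparison with type $A$ is given in [1].

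In this paper we solve both problems. The algebra $U$ is defined by relations (1)–(3) below, which involve neither $n$ nor the parameters $a,b,c,d$. It has four generators, three of which reduce in rank one to the operators of [23]. We prove that $U$ maps onto the spherical algebra of every rank, that these maps are jointly faithful, and that $U$ has a PBW basis and an action of $PGL_2(\mathbb Z)$ (Theorem 2). We then prove the existence of the hyperpolynomials for all iterated torus knots, together with their integrality and a duality $q\leftrightarrow t^{-1}$ (Theorem 4).

As in [23], two techniques are involved. The first is a calculation with difference operators and residues, which gives the quadratic relations. Relations of a similar shape occur for affine $\imath$quantum groups [16] and in [8]. Our operators are modelled on those of [9], and related operators appear in [30]. For faithfulness we use the known presentation of the shuffle algebra.

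The second technique is Sahi's duality for the double affine Hecke algebra [21]. It yields the cubic relation and the modular symmetry with very little computation. We also adapt three arguments from the reduced case: the specialization argument of [25], Cherednik's use of the evaluation pairing [4], and the removal of denominators by $q,t$-symmetry in [12].

Throughout, the parameters are generic. We do not address the finer parts of Cherednik's conjectures, which concern the normalization of the hyperpolynomials and the signs of their coefficients.

## 2 The difference operator approach

### 2.1 The algebra

We write $\langle y\rangle=y-y^{-1}$. Let $\mathbb F=\mathbb Q(q^{1/2},t^{1/2})$ and put
$$q_1=q^{1/2},\qquad q_2=t^{-1/2},\qquad q_3=(t/q)^{1/2},\qquad \kappa_m=\langle q_1^m\rangle\langle q_2^m\rangle\langle q_3^m\rangle .$$
Thus $q_1q_2q_3=1$. With $\sigma=\sum q_i^2$ and $\bar\sigma=\sum q_i^{-2}$ we have $\kappa_1=\sigma-\bar\sigma$ and $\kappa_2/\kappa_1=2+\sigma+\bar\sigma$.

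Let $U$ be the $\mathbb F$-algebra with generators $h_m$ $(m\ge1)$ and $e_k$ $(k\in\mathbb Z)$, and relations
$$[h_m,h_l]=0,\qquad [e_k,h_m]=\kappa_m(e_{k+m}-e_{k-m}),\tag{1}$$
$$Q_{k,l}+Q_{l,k}=\kappa_1(\theta_{3+k-l}+\theta_{3+l-k}),\tag{2}$$
$$[e_k,[e_{k+1},e_{k-1}]]=\kappa_1[e_k,\theta_2].\tag{3}$$
Here
$$Q_{k,l}=e_{k+3}e_l-\bar\sigma\,e_{k+2}e_{l+1}+\sigma\,e_{k+1}e_{l+2}-e_ke_{l+3},$$
$$\sum_{m\ge0}\theta_my^m=\frac1{1-y^2}\exp\sum_{m\ge1}\frac{h_my^m}{m},\qquad \theta_m=0\quad(m<0).$$

The relations are symmetric in $q_1,q_2,q_3$. By (1) and (2), $U$ is generated by $h_1$, $\theta_2$, $e_0$, $e_1$. Inspection of the relations shows that $U$ has an automorphism $\tau$ and an anti-involution $\iota$, both fixing every $h_m$, with
$$\tau(e_k)=e_{k-1},\qquad \iota(e_k)=e_{-k}.$$

### 2.2 Koornwinder operators

Let $K=\mathbb F(\alpha_0,\alpha_1,\beta_0,\beta_1)$. The Askey–Wilson parameters are
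$$a=\alpha_1\beta_1,\qquad b=-\alpha_1/\beta_1,\qquad c=q_1\alpha_0\beta_0,\qquad d=-q_1\alpha_0/\beta_0 .$$
We put $v=\alpha_1/q_1$ and
$$\pi(z)=\big(\langle\alpha_0z\rangle+\langle\beta_0\rangle\big)\big(\langle vz\rangle+\langle\beta_1\rangle\big)=\frac1{\alpha_0vz^2}\prod_{y=a,b,c,d}(1-yz/q_1),$$
$$\chi_m=\sum_{y=a,b,c,d}\big((y/q_1)^m+(y/q_1)^{-m}\big).$$
In particular $\chi_1=\langle v\rangle\langle\beta_1\rangle+\langle\alpha_0\rangle\langle\beta_0\rangle$.

Fix $n\ge1$ and variables $x_1,\dots,x_n$. Let $I=\{\pm1,\dots,\pm n\}$, $x_{-i}=x_i^{-1}$, $z_i=q_1x_i$, and $p_m=\sum_{i\in I}x_i^m$. For $i\in I$ let $\Gamma_i$ be the shift $x_i\mapsto qx_i$, so that $\Gamma_{-i}=\Gamma_i^{-1}$. We adjoin two labels to form $\hat I=I\cup\{+,-\}$, with $z_\pm=\pm1$ and $\Gamma_\pm=1$. Define
$$\omega(y)=\frac{q_2^{-1}y-q_2}{y-1},\qquad G(z)=\prod_{j\in I}\omega(z/z_j),\qquad F(z)=-\frac{\langle q_3\rangle\,\pi(z)\,G(z)}{\langle z\rangle\langle q_3z\rangle}.$$
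For $i\in\hat I$ let $\phi_i$ be the residue of $F(z)\,dz/z$ at $z_i$. Explicitly,
$$\phi_i=\langle q_2\rangle\langle q_3\rangle\frac{\pi(z_i)}{\langle z_i\rangle\langle x_i\rangle}\prod_{j\ne\pm i}\omega(x_i/x_j)\quad(i\in I),\qquad \phi_\pm=-\tfrac12\pi(\pm1)G(\pm1).$$
For $i\in I$ these are the coefficients of Koornwinder's operator, multiplied by $\langle q_2\rangle\langle q_3\rangle/(\alpha_0\alpha_1t^{n-1})$. We consider the difference operators
$$e_k=\sum_{i\in\hat I}z_i^k\phi_i\Gamma_i,\qquad h_m=\langle q_2^m\rangle\langle q_3^m\rangle p_m-\chi_m .\tag{4}$$
For $n=1$, the operators $h_1,e_0,e_1$ agree with $z+z^{-1}$, $D$, $D'z$ of [23], up to scalar factors and the addition of polynomials of degree at most one in $z+z^{-1}$.

The expansions of $G$ at $\infty$ (upper signs) and at $0$ (lower signs) are
$$G(z)=t^{\pm n}\exp\Big(\mp\sum_{m\ge1}\frac{h_m+\chi_m}{m\langle q_3^m\rangle}(q_3z)^{\mp m}\Big).\tag{5}$$
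Hence $\Theta(z)=\pi(z)\pi(z^{-1})G(z)G(z^{-1})$ satisfies
$$\Theta(z)/\langle z\rangle=\sum_m\theta_mz^{3-m}\qquad\text{at }z=\infty.\tag{6}$$
Also
$$\Gamma_i(h_m)=h_m+\kappa_m\langle z_i^m\rangle\qquad(i\in\hat I).\tag{7}$$

For a polynomial $f$ in the $h_m$, let $f^z$ be the result of replacing each $h_m$ by $h_m+\kappa_m\langle z^m\rangle$. Let $F_\infty$, $F_0$ be the expansions of $F$ at $\infty$ and $0$, and let CT denote the constant term in $z$.

**Lemma 1.** *We have*
$$e_kf=\mathrm{CT}\big(z^k(F_\infty-F_0)f^z\big)-\frac12\sum_{z=\pm1/q_3}z^k\pi(z)f^z .\tag{8}$$

*Proof.* By (7), $e_kf$ is the sum of the residues of $z^kF(z)f^z\,dz/z$ at the points $z_i$, $i\in\hat I$. The other poles are $0$, $\infty$ and $\pm1/q_3$. Since $\omega(q_2y)\omega(q_2/y)=1$, we have $G(\pm1/q_3)=1$. Now apply the residue theorem. ∎

We shall use the telescoping sum
$$\langle q_2\rangle\sum_{i=1}^n\big(yt^{n-i}+y^{-1}t^{i-n}\big)=\langle yq_2\rangle-\langle t^nyq_2\rangle .\tag{9}$$
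Put $\chi'=\langle v\rangle\langle\alpha_0\rangle+\langle\beta_0\rangle\langle\beta_1\rangle$ and $y_i=\alpha_0\alpha_1t^{n-i}$. Then (8) and (9) give
$$e_01=\langle q_3\rangle\big(\langle\alpha_0v/q_3\rangle-\langle t^n\alpha_0v/q_3\rangle\big)-\chi'=\langle q_2\rangle\langle q_3\rangle\sum_{i=1}^n(y_i+y_i^{-1})-\chi'.\tag{10}$$

### 2.3 The quadratic relations

Put
$$S(y)=\frac{\omega(y)}{\omega(y/q)}=\frac{(y-q_1^2)(y-q_2^2)}{(y-1)(y-q_3^{-2})}.$$
Define a linear map on the free $\mathbb F$-algebra on the $e_k$ by
$$\mathrm{Sh}(e_{k_1}\cdots e_{k_d})=\mathrm{Sym}\Big(z_1^{k_1}\cdots z_d^{k_d}\prod_{i<j}S(z_j/z_i)^{-1}\Big),$$
where Sym is the sum over permutations of $z_1,\dots,z_d$, and different lengths $d$ are kept separate. We need the following known result.

*The kernel of $\mathrm{Sh}$ is the two-sided ideal generated by the left sides of (2) and (3).*

This combines Schiffmann's presentation of the positive half of the elliptic Hall algebra [24] with its embedding in the shuffle algebra [18, 26].

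**Theorem 1.**

(a) *The operators (4) satisfy (1) and (2).*

(b) *There is a set $\mathcal B$ of words in the generators which spans $U$, and such that every finite subset of $\mathcal B$ gives operators (4) that are linearly independent over $K$ for all large $n$.*

*Proof.* Relation (1) follows from (7). For (2), note that
$$\Gamma_i(F(w))=F(w)\frac{S(z_iw)}{S(w/z_i)}\qquad(i\in\hat I).\tag{11}$$
Let $g(z,w)=\prod_{r=1}^3(w-q_r^2z)$. The polynomial
$$\Delta(z,w)=\frac{g(z,w)}{S(w/z)}=(w-z)(w-q_3^2z)(w-q_3^{-2}z)$$
is antisymmetric. With $\psi=z^kw^l+z^lw^k$ we have
$$-(Q_{k,l}+Q_{l,k})=\sum_{i,j\in\hat I}(\psi g)\big(z_i,\Gamma_i(z_j)\big)\,\phi_i\,\Gamma_i(\phi_j)\,\Gamma_i\Gamma_j .$$
We compare the terms with the residues of the form
$$\eta=-\kappa_1\,\psi(z,z^{-1})\frac{\Theta(z)}{\langle z\rangle}\frac{dz}z .$$

* If $j=i\in I$, the term vanishes because $g(z,qz)=0$.
* If $i\in I$ and $j=-i$, then $\Gamma_i(z_j)=z_i^{-1}$. The residue of $S$ at $1$ is $\langle q_1\rangle\langle q_2\rangle/\langle q_3\rangle$, and $\Delta(z,z^{-1})=-\langle z\rangle\langle q_3z\rangle\langle z/q_3\rangle$. So by (11) the term is
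$$\frac{\langle q_1\rangle\langle q_2\rangle}{\langle q_3\rangle}(\psi\Delta)(z_i,z_i^{-1})\,F(z_i^{-1})\,\phi_i=\operatorname{Res}_{z_i}\eta .$$
* If $i=j=\pm$, the term is $\mp\frac14\kappa_1\psi(\pm1,\pm1)\Theta(\pm1)=\frac12\operatorname{Res}_{\pm1}\eta$.
* In all other cases (11) shows that the term is $(\psi\Delta)(z_i,z_j)S(z_iz_j)\phi_i\phi_j\Gamma_i\Gamma_j$. This cancels against the term $(j,i)$.

The form $\eta$ is invariant under $z\mapsto z^{-1}$, and its poles other than $0,\infty$ lie at $z_i^{\pm1}$ $(i\in I)$ and $\pm1$. The sum is therefore half the sum of the residues at these poles, which is $-\operatorname{Res}_\infty\eta$. By (6) this equals $-\kappa_1(\theta_{3+k-l}+\theta_{3+l-k})$, proving (a).

For (b), choose words $E$ in the $e_k$ whose images form a basis of the image of Sh. Let $\mathcal B$ consist of the products of a monomial in the $h_m$ with such a word. By (1), the $h_m$ can be moved to the left without increasing the number of $e$'s. The right sides of (2) and (3) contain fewer $e$'s than the left sides. Hence $\mathcal B$ spans $U$, by the result quoted above and induction on the number of $e$'s.

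Consider a nontrivial combination $\sum f_E(h)E$, and let $d$ be the largest length of a word with $f_E\neq0$. For $n\ge d$, formula (11) shows that the coefficient of $\Gamma_1\cdots\Gamma_d$ in the corresponding operator is
$$\phi_1\cdots\phi_d\prod_{i<j\le d}S(z_iz_j)\sum_{E\text{ of length }d}f_E(h)\,\mathrm{Sh}(E).$$
The functions $h_1,\dots,h_{n-d}$ are algebraically independent over $K(x_1,\dots,x_d)$. So this coefficient is nonzero as soon as $n-d$ is at least as large as every $m$ for which $h_m$ occurs. ∎

## 3 The Hecke algebra approach

We now bring in the double affine Hecke algebra. It supplies the remaining relation (3), and a symmetry which is not visible in the presentation.

### 3.1 The Hecke algebra

Let $W$ be the group of signed permutations of the variables. Let $s_i$ exchange $x_i$ and $x_{i+1}$ for $0<i<n$, let $s_n$ invert $x_n$, and let $s_0$ replace $x_1$ by $q/x_1$. The algebra $\mathcal H_n$ is generated over $K$ by the operators $X_i^{\pm1}$ of multiplication by $x_i^{\pm1}$, together with
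$$T_0=\alpha_0+\frac{\langle\alpha_0z_{-1}\rangle+\langle\beta_0\rangle}{\langle z_{-1}\rangle}(s_0-1),\qquad T_n=\alpha_1+\frac{\langle\alpha_1x_n\rangle+\langle\beta_1\rangle}{\langle x_n\rangle}(s_n-1),$$
$$T_i=t^{1/2}+\omega(x_i/x_{i+1})(s_i-1)\qquad(0<i<n).$$
In each case the inverse is obtained by inverting the first summand. Our $\alpha_0,\alpha_1,\beta_0,\beta_1$ are $t_0^{1/2},t_n^{1/2},u_0^{1/2},u_n^{1/2}$ in [21]. Put
$$\Sigma=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\qquad Y_1=\Sigma T_0,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}.$$
We use the following facts from [19, 21, 27].

* The $Y_i$ commute. The products $X^\mu T_wY^\nu$ with $\mu,\nu\in\mathbb Z^n$ and $w\in W$ form a basis of $\mathcal H_n$.
* There is an $\mathbb F$-linear anti-involution $*$ with $X_i^*=Y_i^{-1}$ and $T_i^*=T_i$ for $1\le i\le n$. It exchanges $\alpha_0$ and $\beta_1$, and fixes $\alpha_1$ and $\beta_0$.
* The span of the $T_w$ contains the symmetrizing idempotent $\varepsilon=\varepsilon^*$, which projects onto $K[x^{\pm1}]^W$. It commutes with $W$-invariant Laurent polynomials in $X$, and with those in $Y$.
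* On $K[x^{\pm1}]^W$, the operator $\sum(Y_i+Y_i^{-1})-\sum(y_i+y_i^{-1})$ is Koornwinder's operator divided by $\alpha_0\alpha_1t^{n-1}$.

The spherical algebra is $\mathcal S_n=\varepsilon\mathcal H_n\varepsilon$. Restriction to $K[x^{\pm1}]^W$ identifies it with an algebra of difference operators, and we omit $\varepsilon$ from the notation. By the last fact and (10),
$$e_0=\langle q_2\rangle\langle q_3\rangle\sum_{i=1}^n(Y_i+Y_i^{-1})-\chi'.\tag{12}$$

The automorphism in the next lemma is known [11, 28]. We need its effect on the operators (4).

**Lemma 2.** *There is an automorphism $\tau$ of $\mathcal H_n$ which exchanges $\alpha_0$ and $\beta_0$, fixes the other parameters, the $X_i$ and $T_1,\dots,T_n$, and sends $T_0$ to $q_1^{-1}X_1T_0^{-1}$. All the operators (4) lie in $\mathcal S_n$, and*
$$\tau(h_m)=h_m,\qquad\tau(e_k)=e_{k-1},\qquad h_1^*=e_0,\qquad e_{\pm1}^*=e_{\pm1}.$$

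*Proof.* Let $B(z)=(\alpha_0+\beta_0z^{-1})/(\alpha_0+\beta_0z)$. Since $B(z)B(z^{-1})=1$, the algebra of all difference-reflection operators has an automorphism $\tau$ which exchanges $\alpha_0$ and $\beta_0$, fixes the $x_i$ and $W$, and sends $\Gamma_i$ to $B(z_i)\Gamma_i$. We have $B(\pm1)=1$ and
$$\big(\langle\beta_0z\rangle+\langle\alpha_0\rangle\big)B(z)=z^{-1}\big(\langle\alpha_0z\rangle+\langle\beta_0\rangle\big).$$
This gives $\tau(e_k)=e_{k-1}$. Also $\tau$ fixes $\chi_m$, and hence $h_m$.

With $z=z_{-1}$, the same identity shows that $\tau(T_0)$ and $z^{-1}T_0^{-1}$ have the same coefficient of $s_0$. In both, the coefficient of $1$ is $-(\langle\alpha_0\rangle+\langle\beta_0\rangle z^{-1})/\langle z\rangle$. Thus $\tau$ restricts to the required automorphism of $\mathcal H_n$, and $e_k\in\mathcal S_n$ by (12).

Since $\chi_1^*=\chi'$, formula (12) says that $h_1^*=e_0$. The elements $Z_i=\tau(Y_i)$ satisfy
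$$Z_1=q_1^{-1}\Sigma X_1Y_1^{-1}\Sigma,\qquad Z_{i+1}=T_i^{-1}Z_iT_i^{-1},$$
and therefore
$$Z_i^*=Z_i.\tag{13}$$
The scalar $\tau(\chi')=\langle v\rangle\langle\beta_0\rangle+\langle\alpha_0\rangle\langle\beta_1\rangle$ is also fixed by $*$. Applying $\tau$ to (12) we get $e_{-1}^*=e_{-1}$. Finally, $*$ fixes $[e_0,h_1]=\kappa_1(e_1-e_{-1})$, so it fixes $e_1$. ∎

It remains to find the dual of the fourth generator. Put
$$\theta_2'=\theta_2-\kappa_1^{-1}[e_1,e_{-1}].$$

**Lemma 3.** *The element $N_n=\theta_2^*-\theta_2'$ of $\mathcal S_n$ lies in $K$ and satisfies $N_n^*=-N_n$. The operators (4) satisfy (3).*

*Proof.* The identity $N_n^*=-N_n$ follows from Lemma 2. By (1),
$$\kappa_1^{-1}[[e_1,e_{-1}],h_1]=[e_2-e_0,e_{-1}]+[e_1,e_0-e_{-2}].$$
By (2) we have $Q_{-1,-1}=Q_{-2,-2}$, which turns the right side into
$$(1+\bar\sigma)(e_1e_0-e_0e_{-1})+(1+\sigma)(e_{-1}e_0-e_0e_1).\tag{14}$$

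Next, (1) gives $[e_0,h_2]=(\kappa_2/\kappa_1)[e_1+e_{-1},h_1]$. Applying $*$ we obtain
$$[h_2^*,h_1]=(2+\sigma+\bar\sigma)[e_0,e_1+e_{-1}].$$
Also
$$[e_0^2,h_1]=(\sigma-\bar\sigma)\big(e_0(e_1-e_{-1})+(e_1-e_{-1})e_0\big).$$
Since $\theta_2^*=1+\frac12(h_2^*+e_0^2)$, the commutator $[\theta_2^*,h_1]$ is the negative of (14). Thus $N_n$ commutes with $h_1$. Applying $*$, it also commutes with $e_0$.

A difference operator commuting with $h_1$ is multiplication by a function. If it also commutes with $e_0$, that function is invariant under all shifts and so is constant. Hence $N_n\in K$.

Finally, $\theta_2^*$ is a function of the $Y_i$ and so commutes with $e_0$. Therefore $[e_0,\theta_2']=0$, which is (3) for $k=0$. The other cases follow by applying powers of $\tau$. ∎

We have now obtained homomorphisms $\rho_n\colon U\to\mathcal S_n$.

Let $\mathcal H^{r,s}$ be the span of the $X^\mu T_wY^\nu$ with $\sum|\mu_i|\le r$ and $\sum|\nu_i|\le s$. Here the coefficients are integer Laurent polynomials in $q_1,q_2,\alpha_0,\alpha_1,\beta_0,\beta_1$.

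**Lemma 4.** *We have*
$$\mathcal H^{r,s}\mathcal H^{r',s'}\subset\mathcal H^{r+r',s+s'},\qquad(\mathcal H^{r,s})^*=\mathcal H^{s,r},\qquad\tau^{\pm1}(\mathcal H^{r,s})\subset\mathcal H^{r+s,s}.$$

*Proof.* Let $V_r$ be the span of the $X^\mu$ with $\sum|\mu_i|\le r$, and let $H=\mathcal H^{0,0}$. The formulas for the generators show that $T_if-(s_if)T_i\in V_r$ for $f\in V_r$ and $0\le i\le n$. Hence $HV_r=V_rH$, and by duality $HV_s^*=V_s^*H$.

It follows that $\mathcal H^{0,s}=(H+HT_0H)^s$, and then that $\mathcal H^{0,s}V_r\subset V_r\mathcal H^{0,s}$. This gives the first two assertions. The third follows since $\tau^{\pm1}(T_0)\in\mathcal H^{1,1}$. ∎

### 3.2 The stable limit

Let $\mathcal Z$ be the set of nonzero vectors of $\mathbb Z^2$ modulo sign, and fix any total order on $\mathcal Z$.

**Theorem 2.**

(a) *Each map $\rho_n\colon K\otimes U\to\mathcal S_n$ is surjective. On any finite-dimensional subspace it is injective for all large $n$.*

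(b) *The algebra $U$ has an anti-involution $*$ with*
$$h_1^*=e_0,\qquad e_1^*=e_1,\qquad\theta_2^*=\theta_2-\kappa_1^{-1}[e_1,e_{-1}],$$
*and every $\rho_n$ commutes with $\tau$ and $*$.*

(c) *The maps $\tau,\iota,*$ generate an action of $PGL_2(\mathbb Z)$ on $U$ by automorphisms and anti-automorphisms. They correspond respectively to $(r,s)\mapsto(r-s,s)$, $(-r,s)$, $(s,r)$. There are unique elements $h_{\mathbf r}$, $\mathbf r\in\mathcal Z$, with $h_{(m,0)}=h_m$ and $\gamma(h_{\mathbf r})=h_{\gamma\mathbf r}$ for all $\gamma$.*

(d) *The ordered monomials in the $h_{\mathbf r}$ form a basis of $U$. Those with at most $n$ factors map to a basis of $\mathcal S_n$.*

*Proof.* The injectivity in (a) is Theorem 1(b), and the surjectivity will follow from (d).

For (b) we first show that $N_n=0$. Let $U'$ be the subalgebra of $U$ generated by $h_1,e_0,e_1$. It contains all the $e_k$, and by (2) it contains
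$$\theta_3=\tfrac13h_3+\tfrac12h_1h_2+\tfrac16h_1^3+h_1.$$
Put $\delta=[e_0,h_1]$. When $[e_0,\theta_3]$ is expanded using (1), every term other than $\frac12\delta h_2$ visibly lies in $U'$. Hence $\delta\theta_2\in U'$.

Write $\delta\theta_2$ as a noncommutative polynomial in $h_1,e_0,e_1$. Let $\xi\in U$ be obtained by reversing the words of this polynomial and exchanging $h_1$ with $e_0$. By Lemma 2 we have $\theta_2^*\delta=\rho_n(\xi)$ in $\mathcal S_n$, that is,
$$\rho_n(\xi-\theta_2'\delta)=N_n\,\rho_n(\delta)\qquad\text{for all }n.$$
By the injectivity in (a), the elements $\xi-\theta_2'\delta$ and $\delta$ of $U$ are linearly dependent over $\mathbb F$. Since $\rho_n(\delta)\ne0$, we get $N_n\in\mathbb F$. But $*$ is $\mathbb F$-linear and $N_n^*=-N_n$, so $N_n=0$.

Thus $*$ acts on the four generators by the stated formulas in every $\mathcal S_n$. These formulas therefore transform any relation among the generators of $U$ into an element killed by all $\rho_n$, which is zero. For the same reason the resulting anti-homomorphism is an involution. This proves (b).

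For (c), recall that $PGL_2(\mathbb Z)$ is the Coxeter group on the three reflections corresponding to $*$, $\iota$ and $\tau\iota$, with relations $(*\iota)^2=(*\tau\iota)^3=1$. All three maps are involutions of $U$. Since $\iota$ fixes $\theta_2'$, it commutes with $*$ on the generators.

The automorphism $*\tau\iota$ acts by $h_1\mapsto e_0\mapsto e_{-1}\mapsto h_1$ and
$$\theta_2\mapsto\theta_2+\kappa_1^{-2}[e_{-1},[e_0,h_1]].$$
Its cube fixes $\theta_2$ by the Jacobi identity, so it is the identity. The stabilizer of $\pm(1,0)$ is generated by $\tau$ and $\iota$, which fix the $h_m$. Hence the $h_{\mathbf r}$ are well defined.

For (d), let $\mathbf r=(r,s)$ and $m=\gcd(r,s)$. By the Euclidean algorithm, $\mathbf r=\gamma(m,0)$ for a word $\gamma$ in $*$ and $\tau^{\pm1}$ in which each $\tau^{\pm1}$ adds the absolute value of the second coordinate to that of the first. Put $p_{\mathbf r}=\gamma(p_m)\in\mathcal H_n$. By Lemma 4, $p_{\mathbf r}\in\mathcal H^{|r|,|s|}$. By (b), $\rho_n(h_{\mathbf r})$ differs from $\langle q_2^m\rangle\langle q_3^m\rangle p_{\mathbf r}\varepsilon$ by a scalar. We give $p_{\mathbf r}$ and $h_{\mathbf r}$ the bidegree $(|r|,|s|)$.

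Let $\mathcal O$ be the local ring of $\mathbb Q(q_1)[q_2,\alpha_0,\alpha_1,\beta_0,\beta_1]$ at the point where these five variables equal $1$. At this point $T_i=s_i$ and $Y_i=\Gamma_i$. The elements $M^{(i)}_{(r,s)}=q_1^{rs}X_i^rY_i^s$ then satisfy
$$\tau\big(M^{(i)}_{(r,s)}\big)=M^{(i)}_{(r-s,s)},\qquad \big(M^{(i)}_{(r,s)}\big)^*=M^{(i)}_{(-s,-r)}.$$
Hence $p_{\mathbf r}$ specializes to
$$\sum_{i=1}^n\big(M^{(i)}_{\mathbf r}+M^{(i)}_{-\mathbf r}\big).\tag{15}$$

The specialized spherical algebra has a basis of $W$-orbit sums of the products $M^{(1)}_{\mathbf r_1}\cdots M^{(k)}_{\mathbf r_k}$, indexed by multisets of $k\le n$ elements of $\mathcal Z$. The product $p_{\mathbf r_1}\cdots p_{\mathbf r_k}$ specializes to a nonzero multiple of this orbit sum, plus orbit sums with smaller $k$ and no larger bidegree.

Over $\mathcal O$, the module $\varepsilon\mathcal H^{r,s}\varepsilon$ is a direct summand of the free module $\mathcal H^{r,s}$ of finite rank. By Nakayama's lemma it has as a basis the ordered monomials in the $p_{\mathbf r}$ with at most $n$ factors and bidegree at most $(r,s)$. Over $K$ we may replace the $p_{\mathbf r}$ by the $h_{\mathbf r}$. This proves the second statement of (d), and the linear independence in the first.

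Finally, let $\xi\in U$. By Lemma 4 there is a pair $(r,s)$, independent of $n$, such that $\rho_n(\xi)$ lies in the span of the images of the ordered monomials of bidegree at most $(r,s)$. There are finitely many such monomials. By the injectivity in (a), $\xi$ lies in their span. ∎

**Remark.** Take $\alpha_i=\beta_i=1$, so that $p_{\mathbf r}=(h_{\mathbf r}+\chi_m)/(\langle q_2^m\rangle\langle q_3^m\rangle)$ may be regarded as an element of $U$. The proof shows that the structure constants for the ordered monomials in these elements are regular at $q_2=1$. By (15) the relations there become
$$[p_{\mathbf r},p_{\mathbf r'}]=\langle q_1^{sr'-rs'}\rangle(p_{\mathbf r+\mathbf r'}-p_{\mathbf r-\mathbf r'}).$$
These are the relations found in [17]. Thus $U$ is a flat deformation of the Kauffman skein algebra of the torus.

## 4 Stabilization of knot polynomials

### 4.1 Symmetric functions

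Let $A$ be a new variable and let $\Lambda=K[A^{\pm1}][h_1,h_2,\dots]$. Setting $A=t^n$ and using (4) gives a map $\mathrm{sp}_n\colon\Lambda\to K[x^{\pm1}]^W$.

Let $\dagger$ exchange $q_1$ and $q_2$, and fix $\alpha_0,\beta_0,\beta_1,v,A$ and the generators $h_m,e_k$. It is a ring automorphism of both $\Lambda$ and $U$. On $U$ it commutes with $\tau$ and $*$, so it fixes every $h_{\mathbf r}$.

**Theorem 3.** *Let $h_m$ act on $\Lambda$ by multiplication, and let $e_k$ act by (8), with $t^n$ replaced by $A$ in (5). This defines a representation of $U$. Each $\mathrm{sp}_n$ is a map of $U$-modules, and $(\xi f)^\dagger=\xi^\dagger f^\dagger$ for $\xi\in U$, $f\in\Lambda$.*

*Proof.* By Lemma 1 the maps $\mathrm{sp}_n$ commute with the generators. An element of $\Lambda$ killed by all $\mathrm{sp}_n$ is zero, so the relations of $U$ hold on $\Lambda$. In terms of $\alpha_0,\beta_0,\beta_1,v,A$, formulas (5) and (8) involve $q_1$ and $q_2$ only through $q_3$ and the $\kappa_m$. This gives the last assertion. ∎

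### 4.2 DAHA–Jones polynomials

From now on we set
$$\alpha_0=\beta_0=\beta_1=u,\qquad R=\mathbb Z[q_1^{\pm1},q_2^{\pm1},u^{\pm1},v^{\pm1}],$$
and $K$ denotes the fraction field of $R$. The identities proved above are Laurent polynomial in these three parameters, so they remain valid. The operators $X^\mu T_wY^\nu$ remain independent, as one sees at the special point used in the proof of Theorem 2. Their $R$-span $\mathcal H_R$ is a ring which preserves $R[x^{\pm1}]$.

The maps $\tau$ and $*$ are now $K$-linear and preserve $\mathcal H_R$. Let $\mathcal G$ be the group generated by $\tau$ and $\tau'=*\tau*$.

Let $\mathrm{ev}$ denote evaluation at the point $x_i=a^{-1}t^{i-n}$. For $1\le i\le n$ the coefficient of $s_i$ in $T_i$ vanishes at this point, so $\mathrm{ev}(T_if)=T_i(1)\,\mathrm{ev}(f)$. Also $Y_i1=at^{n-i}$. Checking on the basis, we obtain
$$\mathrm{ev}(H1)=\mathrm{ev}(H^*1)\qquad(H\in\mathcal H_n).\tag{16}$$

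Let $P_\lambda$ be the Koornwinder polynomial, normalized by $\mathrm{ev}(P_\lambda)=1$. For $\gamma\in\mathcal G$ and a Laurent polynomial $f$, put $C_\gamma f=\gamma(f(X))\,1$. Following [3, 5], we fix $\gamma_1,\dots,\gamma_l\in\mathcal G$ and define
$$J^{(n)}_\lambda=\mathrm{ev}\big(C_{\gamma_1}\cdots C_{\gamma_l}P_\lambda\big).$$
The vectors $\gamma_j(1,0)$ are the cabling data of an iterated torus knot. Torus knots are the case $l=1$.

Cherednik's invariants arise from the following specializations (see [6] for the dictionary of parameters).

| Type | Specialization | $(a,b,c,d)$ |
|---|---|---|
| $B_n$ | $\alpha_1=u$ | $(u^2,-1,q_1u^2,-q_1)$ |
| $C_n$ | $u=1$ | $(\alpha_1,-\alpha_1,q_1,-q_1)$ |
| $D_n$ | $\alpha_1=u=1$ | $(1,-1,q_1,-q_1)$ |

In each case $P_\lambda$ becomes the Macdonald polynomial used in [3], provided that $\ell(\lambda)<n$ in type $D_n$. The automorphism $\tau$ sends $\Gamma_i$ to $z_i^{-1}\Gamma_i$, so it is conjugation by the Gaussian. By (16), $*$ is transposition for the evaluation pairing. Thus $\tau$ and $\tau'$ act on our operators as Cherednik's $\tau_+$ and $\tau_-$. Our $(r,s)$ is his $(r,-s)$, and in type $B_n$ our $q^{1/2}$ is his $q$.

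**Theorem 4.** *For all $\gamma_1,\dots,\gamma_l$ and every partition $\lambda$, there is a unique*
$$J_\lambda\in\mathbb Z[q^{\pm1/2},t^{\pm1/2},u^{\pm1},v^{\pm1},A^{\pm1}]$$
*such that $J_\lambda|_{A=t^n}=J^{(n)}_\lambda$ for all $n\ge\max(1,\ell(\lambda))$. If $\lambda'$ is the conjugate partition, then*
$$J_{\lambda'}(q,t,u,v,A)=J_\lambda(t^{-1},q^{-1},u,v,A).$$

Since $\alpha_1=q^{1/2}v$, the specializations in the table do not involve $n$. They turn $J_\lambda$ into the hyperpolynomials of types $B$, $C$ and $D$.

We first prove integrality in each rank. This takes two lemmas.

**Lemma 5.** *For $H\in\mathcal H_n$, each of $\tau^{\pm2}(H)$ is a finite sum $\sum_jf_j(X)Hg_j(X)$ with $f_j,g_j\in\mathbb Q(q_1)[x^{\pm1}]$.*

*Proof.* Write $H=\sum_{w\in\Omega}H_w(x)w$, where $\Omega$ is a finite subset of the affine Weyl group. Then $\tau^2(H)=\sum m_wH_ww$ for certain monomials $m_w$ in $q$ and $x$. We must solve $\sum_jf_j\,w(g_j)=m_w$ for all $w\in\Omega$.

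This is a linear system over $\mathbb Q(q_1)$ for the tensor $\sum f_j\otimes g_j$. So we may solve it over $\mathbb C$, with $q_1$ transcendental and $0<q_1<1$. We must show that $(m_w)$ lies in the image of the map which restricts Laurent polynomials in $(x,x')$ to the graphs of the elements of $\Omega$. This is a map of finitely generated modules. By faithful flatness it suffices to find a holomorphic preimage near each point $(x,x')$.

For $y\in\mathbb C^*$ let $\vartheta(z)=(yz,\,q/(yz),\,y/z,\,qz/y;q)_\infty$. Then
$$\vartheta(z^{-1})=\vartheta(z),\qquad\vartheta(qz)=q^{-1}z^{-2}\vartheta(z).$$
Since $\tau^2(\Gamma_i)=q^{-1}x_i^{-2}\Gamma_i$, the function $\prod_i\vartheta(x_i')/\vartheta(x_i)$ restricts to $m_w$ on the graph of $w$. For a suitable $y$ it is holomorphic and nonzero at the given point. Its reciprocal serves for $\tau^{-2}$. ∎

**Lemma 6.** *We have $J^{(n)}_\lambda\in R$.*

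*Proof.* Let $E_\lambda$ be the nonsymmetric Koornwinder polynomial with $\mathrm{ev}(E_\lambda)=1$. It spans a joint eigenspace of the $Y_i$, its eigenvalues are monomials, and $\varepsilon E_\lambda=P_\lambda$. By the intertwiner recursion and the evaluation formula [22, 27], its coefficients become elements of $R$ after multiplication by a product of binomials
$$1\pm q_1^jm,\qquad m\ne1\text{ a monomial in }q_2,u,\alpha_1.\tag{17}$$

From $\varepsilon f(X)\varepsilon=(\varepsilon f)(X)\varepsilon$ and $\gamma(\varepsilon)=\varepsilon$ we get $\varepsilon C_\gamma f=C_\gamma\varepsilon f$. Also $\mathrm{ev}\circ\varepsilon=\mathrm{ev}$. So we may replace $P_\lambda$ by $E_\lambda$ in the definition of $J^{(n)}_\lambda$.

Since $R$ is factorial, it suffices to prove that $J_\lambda^{(n)}$ lies in $\mathcal O=R_{\mathfrak p}$ for each prime $\mathfrak p$ of height one. If $\mathfrak p$ contains a nonzero element of $\mathbb Z[q_1^{\pm1}]$, then the binomials (17) are units of $\mathcal O$ and the claim is clear. So assume that $\mathbb Q(q_1)\subset\mathcal O$.

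Put $\mathcal H_{\mathcal O}=\mathcal O\mathcal H_R$ and
$$\mathcal L=\{f\in K[x^{\pm1}]:\ \mathrm{ev}(\mathcal H_{\mathcal O}f)\subset\mathcal O\},\qquad \mathcal J=\{H\in\mathcal H_n:\ H\,\mathcal O[x^{\pm1}]\subset\mathcal L\}.$$
Then $\mathcal L$ is an $\mathcal H_{\mathcal O}$-module and $\mathcal J$ is an $\mathcal H_{\mathcal O}$-bimodule. The condition $H\in\mathcal J$ means that $\mathrm{ev}(\mathcal H_{\mathcal O}H\mathcal H_{\mathcal O}1)\subset\mathcal O$. Hence $\mathcal J^*=\mathcal J$ by (16).

The automorphism $\tau'$ fixes the subalgebra spanned by the $T_wY^\nu$, from which the polynomial representation is induced. So there is a well-defined operator $\nabla$ with $\nabla(H1)=\tau'(H)1$. It commutes with the $Y_i$ and maps $\mathcal O[x^{\pm1}]$ bijectively onto itself. It therefore multiplies $E_\lambda$ by a unit of $\mathcal O$.

Call $f$ *good* if both $f$ and $\nabla f$ lie in $\mathcal L$. Since each $\mathrm{ev}(X^\mu T_wY^\nu E_\lambda)$ is a monomial, $E_\lambda$ is good. It remains to show that if $f$ is good, then so is $C_\gamma f$.

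Consider
$$f_1=f(X),\qquad f_2=f(Y^{-1}),\qquad f_3=f(Z^{-1}).$$
Using (13), we have
$$f_1^*=f_2,\qquad f_3^*=f_3,\qquad\tau(f_1)=f_1,\qquad\tau(f_2)=f_3=\tau'(f_1).$$
For $g\in\mathcal O[x^{\pm1}]$, both $f_1g=g(X)f$ and $f_3\nabla g=\nabla(fg)=\tau'(g(X))\nabla f$ lie in $\mathcal L$. Thus $f_1,f_3\in\mathcal J$, and so $f_2\in\mathcal J$ as well.

Let $\mathcal M\subset\mathcal J$ be the bimodule generated by $f_1,f_2,f_3$. It is stable under $*$, and by Lemma 5 under $\tau^{\pm2}$. Since $\tau(f_3)=\tau^2(f_2)$, it is stable under $\tau^{\pm1}$, and hence under $\mathcal G$. Therefore $\gamma(f_1)$ and $\tau'\gamma(f_1)$ lie in $\mathcal J$. Applying them to $1$ shows that $C_\gamma f$ is good. ∎

*Proof of Theorem 4.* We first lift $P_\lambda$ to $\Lambda\otimes K(A)$. Up to normalization this recovers the lifted polynomials of Rains and their duality [20].

Give $h_m$ degree $m$. By (8), $e_0$ preserves the submodule $\Lambda_{\le d}$ of elements of degree at most $d$. By (10) and (12), the eigenvalue of $e_0$ on $P_\mu$ is the value at $A=t^n$ of
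$$c_\mu=\langle q_3\rangle\big(\langle uv/q_3\rangle-\langle Auv/q_3\rangle\big)-\chi'+\kappa_1\sum_{(i,j)\in\mu}\langle Auvq^jt^{-i}\rangle .$$
For $n\ge d$, the map $\mathrm{sp}_n$ identifies the fibre of $\Lambda_{\le d}$ at $A=t^n$ with the span of the $P_\mu$, $|\mu|\le d$. So the eigenvalues of $e_0$ on $\Lambda_{\le d}$ are the $c_\mu$ with $|\mu|\le d$. They are distinct, they remain distinct at every $A=t^n$, and $c_\mu^\dagger=c_{\mu'}$.

By (9), evaluation lifts to the algebra homomorphism
$$\widehat{\mathrm{ev}}(h_m)=\langle q_3^m\rangle\big(\langle(uv/q_3)^m\rangle-\langle(Auv/q_3)^m\rangle\big)-\chi_m,$$
which commutes with $\dagger$.

Fix $n\ge\ell(\lambda)$. Choose a preimage of $P_\lambda$ in $\Lambda_{\le|\lambda|}$ and apply the spectral projection for $c_\lambda$, which is regular at $A=t^n$. The result is an eigenvector which specializes to $P_\lambda$. Hence there is a unique $c_\lambda$-eigenvector $\hat P_\lambda$ over $K(A)$ with $\widehat{\mathrm{ev}}(\hat P_\lambda)=1$, and it specializes to $P_\lambda$ for every $n\ge\ell(\lambda)$. By uniqueness and Theorem 3, $\hat P_\lambda^\dagger=\hat P_{\lambda'}$.

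For $\mathbf r=\gamma(1,0)$ define an operator on $\Lambda\otimes K(A)$ by
$$\hat C_\gamma f=f(h_{\mathbf r},h_{2\mathbf r},\dots)\,1.$$
By Theorems 2 and 3 it specializes to $C_\gamma$ and commutes with $\dagger$. Therefore
$$J_\lambda=\widehat{\mathrm{ev}}\big(\hat C_{\gamma_1}\cdots\hat C_{\gamma_l}\hat P_\lambda\big)\in K(A)$$
specializes to $J^{(n)}_\lambda$ and satisfies $J_\lambda^\dagger=J_{\lambda'}$. It is determined by these infinitely many specializations.

It remains to remove the denominator. Write $J_\lambda=f/g$ with $f,g$ coprime in $R[A]$. Some nonzero $r\in R$ is an $R[A]$-linear combination of $f$ and $g$. By Lemma 6, $g(t^n)$ divides $f(t^n)$, and hence $r$, for all large $n$. If $g$ contained two different powers of $A$, the difference between the largest and smallest exponents of $t$ in $g(t^n)$ would be unbounded. This is impossible for divisors of $r$. So $g=g_0A^j$ with $g_0\in R$.

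Suppose that $p$ is a prime factor of $g_0$. Modulo $p$, the nonzero polynomial $f$ vanishes at $t^n$ for all large $n$. Hence $p$ divides $t^m-1$ for some $m>0$. The same argument for $J_{\lambda'}=J_\lambda^\dagger$ shows that $p$ divides $q^{m'}-1$ for some $m'>0$. These two elements are coprime in $R$, a contradiction. Thus $g_0$ is a unit and $J_\lambda\in R[A^{\pm1}]$. ∎

**Example.** For the trefoil take $l=1$ and $\gamma_1(1,0)=(3,2)$. By (1) and Theorem 2(c),
$$h_{(3,2)}=h_1+\kappa_1^{-1}[e_1,e_2].$$
With $\zeta=Auvq/t$, formula (8) gives
$$J_{(1)}=\zeta^2+\zeta(\zeta^2-1)\Big((q+t^{-1})\zeta+1-\frac1{u^2}+\frac uv-\frac{uvq}t\Big).$$
In type $D$ at $t=q$, put $y=\langle q^{1/2}\rangle$. The formula becomes
$$\zeta^6\big(2\zeta^{-2}-\zeta^{-4}+y(\zeta^{-3}-\zeta^{-5})+y^2(\zeta^{-2}-\zeta^{-4})\big).$$
Up to the framing factor $\zeta^6$, this is the Kauffman polynomial of the trefoil in Dubrovnik form.
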